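# Breaking the Factor 2 for Pseudometric-Weighted Correlation Clustering with Cluster Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Correlation Clustering with pseudometric weights. Every pair of vertices carries a positive or negative label and a weight, the weights satisfy the triangle inequality, and one seeks a partition of minimum disagreement weight. The best known approximation ratio is $2+\varepsilon$, by a randomized algorithm of Fan, Lee and Lee (2026). We give a deterministic polynomial-time $(12/7+\varepsilon)$-approximation. We also obtain a ratio below $2$ whenever the triangle inequality holds up to a fixed factor, as it does for squared Euclidean distances. Our algorithm resembles the approach of Dong, Jiang, Li and Peng (2025), in which predicted distances steer a pivot algorithm and the cheaper of two clusterings is returned. We use a predictor that also proposes clusters, round it without looking at the labels, and then show that a near-optimal predictor can be computed from the input.

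## 1 Introduction

Correlation Clustering [BBC04] asks for a partition that best fits pairwise judgments of similarity. In the weighted problem, the input is a complete graph $G=(V,E^+\cup E^-)$ on $n$ vertices with rational weights $w_{uv}\ge0$. The objective is to find a partition $\mathcal C$ of $V$, with any number of parts, that minimizes

$$\operatorname{cost}(\mathcal C):=\sum_{\substack{uv\in E^+\\ u,v\text{ separated by }\mathcal C}}w_{uv}\;+\sum_{\substack{uv\in E^-\\ u,v\text{ together in }\mathcal C}}w_{uv}.$$

For unit weights, a long sequence of works [BBC04, CGW05, ACN08, CMSY15, CLN22, CLLN23, CCL+24] has led to a ratio of $1.3865+\varepsilon$ [GS26]. For arbitrary weights, the problem is equivalent to minimum multicut and has an $O(\log n)$-approximation [CGW05, DEFI06]. A constant ratio would refute the Unique Games Conjecture [CKK+06].

Between these extremes lies the *pseudometric-weighted* problem. Here $w_{uv}\le w_{ut}+w_{tv}$ for all $u,v,t$, and the labels are unrestricted. Charikar and Gao [CG24] gave a constant-factor approximation. Fan, Lee and Lee [FLL25] improved the ratio to $10/3$ by rounding the metric LP, whose integrality gap for this problem is at least $3$ [CMSY15]. They recently reached $2+\varepsilon$ [FLL26] by solving the stronger *cluster LP* and applying its generic factor-$2$ rounding. This leaves open whether the factor $2$ can be beaten, as it can for unit weights.

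In this paper, we show that it can. Our algorithm resembles the learning-augmented algorithms of Dong, Jiang, Li and Peng [DJLP25]. They treat predicted pairwise distances as a feasible LP solution, let these distances drive a pivot algorithm, and hedge with a second clustering. We use a richer predictor, and then remove the need for outside predictions.

We also consider *$K$-relaxed* weights, which satisfy $w_{uv}\le K(w_{ut}+w_{tv})$ for all $u,v,t$, where $K\ge1$.

**Example 1.1 (Unequal and missing information).** If item $u$ has importance $\omega_u\ge0$, then $w_{uv}=\omega_u+\omega_v$ for $u\ne v$ is a pseudometric. So are the $0/1$ weights that arise when items come from several sources and only items from different sources are compared.

**Example 1.2 (Relaxed weights).** The $p$-th power of a pseudometric is $2^{p-1}$-relaxed for $p\ge1$. Arbitrary weights in $[1,M]$ are $\max\{1,M/2\}$-relaxed.

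### 1.1 Our results

Table 1 compares our guarantees with earlier ones. We write $L$ for the bit length of the input.

| Weights | Best previous ratio known to us | Our ratio (deterministic) |
|---|---|---|
| pseudometric | $2+\varepsilon$, randomized [FLL26] | $12/7+\varepsilon$ (Theorem 1.3) |
| $K$-relaxed, $K$ fixed | $O(\log n)$, as for arbitrary weights [CGW05, DEFI06] | $2-\frac1{5K+6}$ (Theorem 1.4) |

*Table 1: Polynomial-time approximation ratios. No predictions are assumed.*

**Theorem 1.3.** *For every $\varepsilon\in(0,1)$, there is a deterministic $(12/7+\varepsilon)$-approximation algorithm for pseudometric-weighted Correlation Clustering that runs in time $n^{O(1/\varepsilon^4)}\operatorname{poly}(L)$.*

The proof also bounds the integrality gap of the cluster LP by $12/7\approx1.714$ for these weights. We do not claim that $12/7$ is the approximability threshold. The lower bounds inherited from unit weights include an integrality gap of $4/3$ and hardness of $24/23-\varepsilon$ [CCL+24]. However, $12/7$ is the limit of our triangle-by-triangle analysis (Appendix A.3).

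**Theorem 1.4.** *For every fixed rational $K\ge1$, there is a deterministic polynomial-time $\big(2-\frac1{5K+6}\big)$-approximation algorithm for Correlation Clustering with $K$-relaxed weights.*

For squared Euclidean distances, this ratio is $31/16$.

The randomized form of our rounding reads neither labels nor weights. This gives a learning-augmented streaming algorithm, using the predictor defined in Section 3. As in [DJLP25], the predictor's storage is not charged to the algorithm.

**Corollary 1.5.** *Let $\varepsilon\in(0,1)$. Given a $\beta$-level cluster predictor, a single pass over a dynamic stream of labeled, weighted edges suffices to compute a $\frac{12}{7}(1+\varepsilon)\beta$-approximation for pseudometric weights, with probability at least $1-1/n$. The algorithm uses $O(\varepsilon^{-1}n\log n)$ words, assuming that a weight fits in a word.*

### 1.2 Technical overview

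#### 1.2.1 Rounding a predictor

Distances alone are subject to the integrality gap of $3$. Our predictor is therefore a feasible solution of the cluster LP, which induces distances $x_{uv}$ and also proposes a random cluster around each vertex.

Following [CLLN23, CCL+24], we combine two roundings. The first samples the proposed clusters directly, and its ratio approaches $2$ only on very short positive edges. The second is a pivot algorithm that must be nearly free on those edges. For unit weights, its errors on a triangle can be charged to all three sides. With pseudometric weights, one side may weigh nothing, so *any two* sides must pay for themselves [FLL25].

Our pivot rule meets this stronger requirement. The pivot takes a ball of random radius at most $1/3$, together with the members of a proposed cluster that lie at distance less than $2/3$. The main technical step is the resulting two-edge inequality (Lemma 4.4), which we prove by hand.

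#### 1.2.2 Computing a predictor

For $K=1$, a randomized construction is available from [FLL26]. We give a different one that is deterministic, needs no preclustering, and works for every fixed $K$. As García-Soriano and Schohn [GS26] do for unit weights, we approximately separate the dual of the cluster LP.

Our separation routine is itself an algorithm with predictions. It builds a cluster greedily, using for each vertex a prediction of its attraction to the later members of an unknown good cluster. Its loss is at most the total prediction error. We show that sufficiently accurate predictions are determined by constantly many vertices with integer multiplicities, so all candidates can be tried.

### 1.3 Further related work

**Correlation Clustering.** Pivot rounding and its analysis by triangles come from [ACN08, CMSY15]. Sampling a correlated set around the pivot comes from [CLN22]. Cluster-based rounding is a form of the Kleinberg–Tardos scheme [KT02], and our budget functions are those of [CCL+24]. Three ideas of [GS26] have counterparts here: admitting close vertices outside the sampled cluster with a linearly varying probability, rounding deterministically by comparing cost with released budget, and exploiting the internal density of an extremal violated set. That paper also extends its separation oracle to bounded weights. A different model, in which $w^+_{uv}+w^-_{uv}=1$ and $w^-$ is a metric, is studied in [ACN08, CMSY15].

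**Approximation schemes by sampling.** Treating a metric as a dense instance with respect to weighted degrees originates in work on metric Max-Cut and bisection [FK01, FKK04]. Our greedy step uses a hybrid argument in the style of [GGR98]. Refining a sampled solution in a second stage is familiar from [GG06, KS09].

## 2 Preliminaries

**Notation.** Let $V=\{1,\dots,n\}$, and let $\mathrm{OPT}$ be the minimum cost. Set $w_{vv}=0$. For each sign, let $w^\pm_{uv}=w_{uv}$ if $uv\in E^\pm$, and $w^\pm_{uv}=0$ otherwise. Put $s_{uv}=w^+_{uv}-w^-_{uv}$. For $A\subseteq V$, write $s(v,A)=\sum_{u\in A}s_{uv}$, and define $w(v,A)$ and $w^\pm(v,A)$ likewise. For a vector $q$, write $q(A)=\sum_{v\in A}q_v$.

Let $d_v=w^+(v,V)$. The cost of a single cluster is

$$c(S):=\sum_{\{u,v\}\subseteq S}w^-_{uv}+\frac12\sum_{u\in S,\,v\notin S}w^+_{uv}=\frac12\sum_{v\in S}d_v-\sum_{\{u,v\}\subseteq S}s_{uv}.\tag{1}$$

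Thus $\operatorname{cost}(\mathcal C)=\sum_{S\in\mathcal C}c(S)$.

## 3 The $\beta$-level cluster predictor

**Definition 3.1.** A *cluster predictor* is a list of nonempty sets $S\subseteq V$ with rational masses $z_S>0$, such that $\sum_{S\ni v}z_S=1$ for every $v$. It is *$\beta$-level* if $\operatorname{val}(z):=\sum_Sz_Sc(S)\le\beta\cdot\mathrm{OPT}$.

Minimizing $\operatorname{val}(z)$ is the cluster LP of [CCL+24]. Its optimum is at most $\mathrm{OPT}$, since every partition is feasible. A cluster predictor induces distances

$$x_{uv}:=\sum_{S\ni u,\ S\not\ni v}z_S=1-\sum_{S\supseteq\{u,v\}}z_S.$$

The second expression shows that $x$ is symmetric, and the first shows that it satisfies the triangle inequality. Moreover,

$$\operatorname{val}(z)=\sum_{uv\in E^+}w_{uv}x_{uv}+\sum_{uv\in E^-}w_{uv}(1-x_{uv}).$$

So $x$ is a weighted analogue of the $\beta$-level predictor of [DJLP25].

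## 4 Our algorithm for pseudometric weights with a predictor

### 4.1 The algorithm

**Overview.** A *step rule* selects a random nonempty subset $C$ of the set $U$ of unclustered vertices. *Peeling* with a rule means starting from $U=V$ and repeatedly removing $C$ as a cluster until $U$ is empty. We peel with two rules and keep the better result.

**Algorithm 1: Rounding a cluster predictor $z$**

1. Obtain $\mathcal C_1$ by peeling with **ClusterStep**: among the sets that meet $U$, draw $S$ with probability proportional to $z_S$, and take $C=S\cap U$.
2. Obtain $\mathcal C_2$ by peeling with **PivotStep**: draw a pivot $u\in U$ uniformly, a set $S\ni u$ with probability $z_S$, and an independent uniform $\theta\in[0,1/3]$. Take
$$C=\{v\in U:x_{uv}\le\theta\}\ \cup\ \{v\in U\cap S:x_{uv}<2/3\}.$$
3. Return the cheaper of $\mathcal C_1$ and $\mathcal C_2$.

**Lemma 4.1.** *For pseudometric weights,*
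$$\tfrac67\,\mathbb E\operatorname{cost}(\mathcal C_1)+\tfrac17\,\mathbb E\operatorname{cost}(\mathcal C_2)\le\tfrac{12}7\operatorname{val}(z).$$
*A clustering of cost at most $\frac{12}7\operatorname{val}(z)$ can be found deterministically, in time polynomial in $L$ and the size of $z$.*

### 4.2 Analysis of Algorithm 1

Give each edge $e$ a *budget* $b_e\ge0$ per unit weight. A set $C$ *decides* $e$ if it contains an endpoint of $e$. It *violates* $e$ if $e$ is positive with exactly one endpoint in $C$, or negative with both endpoints in $C$. Define the surplus

$$\operatorname{sur}_U(C):=\sum_{e\subseteq U}w_e\big(b_e\mathbf 1[C\text{ decides }e]-\mathbf 1[C\text{ violates }e]\big).$$

A rule *respects* the budgets if $\mathbb E\operatorname{sur}_U(C)\ge0$ for every nonempty $U$.

**Lemma 4.2.** *If a rule respects the budgets, then peeling has expected cost at most $\sum_ew_eb_e$. The same bound holds with certainty if each step selects a possible outcome of maximum surplus.*

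*Proof.* Each edge is decided in exactly one step, and it is a disagreement exactly when that step violates it. The surpluses therefore sum to $\sum_ew_eb_e-\operatorname{cost}(\mathcal C)$. In the first version each surplus has nonnegative conditional expectation. In the second each surplus is nonnegative. ∎

For $\kappa>0$, the *$\kappa$-budgets* give a positive edge of length $x$ the budget $B(x)$, and a negative edge the budget $B^-(x)$, where

$$B(x):=\frac{\kappa x^2}{1+x},\qquad B^-(x):=\frac\kappa2-B(x)\ \ge\ \frac\kappa2(1-x).$$

**Lemma 4.3 (cf. [CCL+24]).** *Let $\mathcal C_1$ come from ClusterStep, and let $\mathcal C_2$ come from any rule that respects the $\kappa$-budgets. Then*
$$\frac\kappa{\kappa+2}\,\mathbb E\operatorname{cost}(\mathcal C_1)+\frac2{\kappa+2}\,\mathbb E\operatorname{cost}(\mathcal C_2)\le\frac{2\kappa}{\kappa+2}\operatorname{val}(z).$$
*The inequality also holds for the maximum-surplus versions, each run with its own budgets.*

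*Proof.* For an edge of length $x$, the sets containing exactly one endpoint have mass $2x$, and those containing both have mass $1-x$. So ClusterStep has expected surplus zero for the budgets $\frac{2x}{1+x}$ on positive edges and $\frac{1-x}{1+x}$ on negative edges. Apply Lemma 4.2 to both rules, and use the identities
$$\kappa\cdot\frac{2x}{1+x}+2B(x)=2\kappa x,\qquad \kappa\cdot\frac{1-x}{1+x}+2B^-(x)=2\kappa(1-x).\qquad∎$$

It remains to show that PivotStep respects the $12$-budgets. Define

$$F(u;e):=b_e\Pr[C\text{ decides }e\mid\text{pivot }u]-\Pr[C\text{ violates }e\mid\text{pivot }u].$$

This does not depend on $U$, provided that $U$ contains $u$ and $e$. Grouping terms by the vertices involved gives

$$|U|\cdot\mathbb E\operatorname{sur}_U(C)=\sum_{\{u,v\}\subseteq U}w_{uv}\big(F(u;uv)+F(v;uv)\big)+\sum_{\{u,v,u'\}\subseteq U}\Delta(u,v,u'),\tag{2}$$

where
$$\Delta(u,v,u'):=w_{u'v}F(u;u'v)+w_{uv}F(u';uv)+w_{uu'}F(v;uu').$$

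**Lemma 4.4 (Two-edge inequality).** *Consider PivotStep with the $12$-budgets. For all distinct $u,v,u'$ and all labels,*
$$F(u;uv)\ge0\qquad\text{and}\qquad F(u;u'v)+F(u';uv)\ge0.$$

The proof is in Appendix A.1.

*Proof of Lemma 4.1.* Fix a triple and put $g_v=\frac12(w_{uv}+w_{u'v}-w_{uu'})$. Define $g_u$ and $g_{u'}$ symmetrically. These numbers are nonnegative by the triangle inequality, and each edge weight is the sum of the numbers at its endpoints. Hence $\Delta(u,v,u')$ is the sum of
$$g_v\big(F(u;u'v)+F(u';uv)\big)$$
and its two symmetric counterparts. By Lemma 4.4, every term of (2) is nonnegative. Lemma 4.3 with $\kappa=12$ gives the stated inequality.

Both rules have polynomially many outcomes, because $\theta$ matters only through the ball it defines. Their maximum-surplus versions therefore run in polynomial time. ∎

Corollary 1.5 follows from Lemma 4.1; see Appendix A.2.

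## 5 Our algorithm for computing a predictor

Throughout this section, the weights are $K$-relaxed for a fixed $K\ge1$.

**Lemma 5.1.** *For $\delta\in(0,1)$, a $(1+2\delta)$-level cluster predictor can be computed deterministically in time $n^{O_K(1/\delta^4)}\operatorname{poly}(L)$.*

### 5.1 The algorithm

**Overview.** The dual of the cluster LP maximizes $q(V)$ over $q\in\mathbb R^V$, subject to $q(S)\le c(S)$ for all $S$. Given $q$, put $r_v=d_v/2-q_v$. By (1),

$$\Phi(S):=q(S)-c(S)=\sum_{\{u,v\}\subseteq S}s_{uv}-r(S).$$

We look for a set with $\Phi>0$. Define

$$\Lambda:=6K^2,\qquad m:=\big\lceil(2200\Lambda^3/\delta^2)^2\big\rceil.$$

Let $\mathcal N$ be the set of vectors in $\{0,1,\dots,\lceil2Kn\rceil\}^V$ with at most $4m$ nonzero entries. The algorithm tries all pairs of such vectors. The first vector predicts a set $R$ of candidates, and the second predicts a correction to $R$.

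**Algorithm 2: Approximate separation of $q$**

1. If $r_v<0$ for some $v$, return $\{v\}$.
2. For every $(\nu,\nu')\in\mathcal N^2$:
   - (a) Let $R=\{v:3\sum_u\nu_uw^+_{uv}\ge\sum_u\nu_uw^-_{uv}\}$.
   - (b) For $v\in R$, let $h_v=\sum_{u>v}s_{uv}(\mathbf 1[u\in R]-\nu'_u)$.
   - (c) Start from $T=\emptyset$. Scan $R$ in increasing order, adding $v$ to $T$ if $s(v,T)+h_v>r_v$.
   - (d) If $\Phi(T)>0$, return $T$.
3. Accept.

**Lemma 5.2.** *If Algorithm 2 returns a set, that set violates its dual constraint. If it accepts, then $q(S)\le(1+\delta)c(S)$ for all $S$.*

### 5.2 Analysis of Algorithm 2

The greedy scan loses no more than the error of its predictions.

**Lemma 5.3.** *Let $A\subseteq R$ and $h^*_v=\sum_{u\in A,\,u>v}s_{uv}$. Then step 2(c) produces a set $T$ with*
$$\Phi(T)\ge\Phi(A)-\sum_{v\in R}|h_v-h^*_v|.$$

*Proof.* Transform $A$ into $T$ by adopting the greedy decisions one at a time, in increasing order. When $v$ is reached, the hybrid set agrees with $T$ before $v$ and with $A$ after $v$. The gain in $\Phi$ from including $v$ rather than excluding it is
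$$s(v,T\cap\{1,\dots,v-1\})+h^*_v-r_v.$$
The algorithm follows the sign of this expression with $h_v$ in place of $h^*_v$. Its decision is therefore within $|h_v-h^*_v|$ of the better choice. ∎

The next lemma, proved in Appendix B.1, says that some pair in $\mathcal N^2$ gives accurate predictions.

**Lemma 5.4.** *Suppose that $S\ne\emptyset$, that $s(v,S)>0$ for all $v\in S$, and that $c(S)\le\frac1{2\delta}\sum_{v\in S}w(v,S)$. Then some $(\nu,\nu')\in\mathcal N^2$ satisfies, with $A=S\cap R$,*
$$\sum_{v\in S\setminus R}w(v,S)\le\frac\delta2c(S)\qquad\text{and}\qquad\sum_{v\in R}|h_v-h^*_v|\le\frac\delta2c(S).$$

*Proof of Lemma 5.2.* The first claim is immediate. For the second, assume that $r\ge0$ and that some set satisfies $q(S)>(1+\delta)c(S)$. Choose such an $S$ minimal under inclusion. It is nonempty.

For $v\in S$, minimality and (1) give
$$q_v>(1+\delta)\big(c(S)-c(S\setminus\{v\})\big)=(1+\delta)\big(d_v/2-s(v,S)\big).$$
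Since $q_v\le d_v/2$, this forces $s(v,S)>0$. Also,
$$\delta c(S)<\Phi(S)\le\frac12\sum_{v\in S}w(v,S).$$
So Lemma 5.4 applies.

Because $r\ge0$, passing from $S$ to $S\cap R$ lowers $\Phi$ by at most $\sum_{v\in S\setminus R}w(v,S)$. Lemma 5.3 then gives $\Phi(T)\ge\Phi(S)-\delta c(S)>0$. Hence the algorithm does not accept. ∎

Lemma 5.1 now follows by the ellipsoid method; see Appendix B.2.

*Proof of Theorem 1.3.* Apply Lemma 5.1 with $K=1$ and $\delta=\varepsilon/4$, and round the predictor by Lemma 4.1. The ratio is $\frac{12}7(1+2\delta)\le\frac{12}7+\varepsilon$. ∎

## 6 Our algorithm for relaxed triangle inequalities

We replace PivotStep by **BallStep**: draw a pivot $u\in U$ uniformly and take $C=\{v\in U:x_{uv}\le1/2\}$. This is the ordinary pivot algorithm, run on the graph of pairs at predicted distance at most $1/2$.

**Lemma 6.1.** *For $K$-relaxed weights, BallStep respects the $\kappa$-budgets with $\kappa=20(K+1)$.*

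*Proof.* Positive edges of length at least $1/4$ and negative edges of length at most $3/4$ have budget at least $\kappa/20=K+1$. An edge incident to the pivot can be violated only if it is of one of these two kinds. So the first sum in (2) is nonnegative.

Now consider a triple with a negative term, say $F(v;uu')<0$. Pivot $v$ violates $uu'$, and the budget of $uu'$ is below $1$. There are two possibilities.

- The edge $uu'$ is positive and $x_{uu'}<1/4$. Then $x_{uv}$ and $x_{u'v}$ lie on opposite sides of the threshold $1/2$ and differ by less than $1/4$. Each of $u,u'$ takes the other when it is the pivot.
- The edge $uu'$ is negative and $x_{uu'}>3/4$. Then $x_{uv},x_{u'v}\le1/2$, so both exceed $1/4$. Each of $u,u'$ takes $v$ when it is the pivot.

In either case, both $uv$ and $u'v$ have length in $[1/4,3/4]$, and each is decided by the opposite pivot. Thus $F(u;u'v)\ge K$ and $F(u';uv)\ge K$. It follows that
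$$\Delta(u,v,u')\ge K(w_{uv}+w_{u'v})-w_{uu'}\ge0.\qquad∎$$

*Proof of Theorem 1.4.* By Lemmas 4.3 and 6.1, a predictor can be rounded deterministically with ratio $\frac{2\kappa}{\kappa+2}=2-\frac2{10K+11}$. Compute the predictor by Lemma 5.1 with $\delta=\frac1{2(10K+12)^2}$. The overall ratio is at most
$$2-\frac2{10K+11}+4\delta\le2-\frac2{10K+12}.\qquad∎$$

## A Omitted proofs of Section 4

### A.1 Proof of Lemma 4.4

A vertex at distance $x$ from the pivot lies outside the sampled set with probability $x$. It is therefore left out of $C$ with probability

$$f(x)=\begin{cases}3x^2,&x\le1/3,\\ x,&1/3\le x<2/3,\\ 1,&x\ge2/3.\end{cases}$$

Write $p=1-f$. The function $B(x)=12x^2/(1+x)$ is increasing and convex, with $B(1/3)=1$, $B(1/2)=2$ and $B(2/3)=16/5$. We use the following elementary bounds.

- For $x\le1/3$, we have $9x^2\le B(x)\le3x$. For $x\ge1/3$, we have $B(x)\ge3x$. In particular, $B\ge3f$ on $[0,1]$.
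- The tangent at $1/3$ gives $B(x)\ge1-\frac{21}4(\frac13-x)$.
- We have $B^-(x)\ge6(1-x)$ for all $x$, and $B^-(x)\ge14/5$ for $x\le2/3$.

An edge $uv$ of length $x$ is always decided by pivot $u$. So $F(u;uv)$ equals $B(x)-f(x)$ or $B^-(x)-p(x)$, and both are nonnegative. This proves the first claim.

For the second, write
$$a=x_{uv},\quad b=x_{u'v},\quad t=x_{uu'},\qquad F_a=F(u';uv),\quad F_b=F(u;u'v).$$

Each of $F_a,F_b$ is at least $-1$. Pivot $u'$ decides $uv$ with probability at least $\max\{p(b),p(t)\}$, and pivot $u$ decides $u'v$ with probability at least $\max\{p(a),p(t)\}$. Only decided edges can be violated. Hence $F(\cdot;e)\ge(b_e-1)\Pr[e\text{ is decided}]$, which is nonnegative when $b_e\ge1$.

**Case 1: both edges are negative.** By symmetry, assume $a\le b$. If $b<2/3$, both budgets exceed $1$. Otherwise pivot $u'$ never takes $v$, so $F_a=B^-(a)p(t)$. Also $F_b\ge-\min\{p(a),p(t)\}$. Either $p(a)=0$ or $B^-(a)\ge1$, so the sum is nonnegative.

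**Case 2: $uv$ is positive and $u'v$ is negative.** First let $b<2/3$. Then $F_b\ge\frac95p(a)$. If $a\ge1/3$, then $F_a\ge0$. If $a<1/3$, then $F_b\ge6/5$. Either suffices.

Now let $b\ge2/3$, and put $y=1-b$. Pivot $u'$ never takes $v$, so
$$F_a=(B(a)-1)p(t),\qquad F_b\ge6y\max\{p(a),p(t)\}-J,$$
where $J\le p(t)$ is the probability that pivot $u$ takes both $u'$ and $v$. The claim is immediate if $t\ge2/3$ or $a\ge1/2$, so assume neither holds.

The set $S$ sampled by $u$ contains both $u'$ and $v$ with probability at most $y$. The triangle inequality gives $a+t\ge1-y\ge2/3$. There are three subcases.

*(i) $a,t\ge1/3$.* Almost surely, both vertices can join only through $S$, so $J\le y$. Since $p(a)\ge1/2$, we get $F_b\ge0$. Also $F_a\ge0$.

*(ii) $t<1/3$.* Then $a>1/3$, so $F_a\ge0$ and $v$ can join only through $S$. Thus $J\le y+\Pr[\theta\ge t]=y+(1-3t)$. Moreover, $1-3t\le3y+3a-2\le3y$. So $J\le4y\le6y\,p(t)$, and $F_b\ge0$.

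*(iii) $a<1/3$.* Then $t>1/3$, so $u'$ can join only through $S$. Put $\xi=\frac13-a$ and $\eta=\frac23-t$. We have $0<\xi\le\frac13$, $\eta>0$, $y\ge\xi+\eta$ and $p(t)=\frac13+\eta$. Independence of $\theta$ and $S$ gives $J\le y+3\xi p(t)$. The tangent bound gives $F_a\ge-\frac{21}4\xi p(t)$. Using $p(a)\ge2/3$,
$$F_a+F_b\ge3y-\tfrac{33}4\xi\big(\tfrac13+\eta\big)\ge3y-\tfrac{11}4(\xi+\eta)\ge0.$$

**Case 3: both edges are positive.** By symmetry, assume $b\le a$. If $b\ge1/3$, both budgets are at least $1$. So let $b<1/3$, which gives $p(b)\ge2/3$.

If $a\ge2/3$, then $F_a\ge\frac{11}5\cdot\frac23>1$, and we are done.

If $a<2/3\le t$, then $a+b\ge2/3$ and $a>1/3$. By monotonicity of $p$ and convexity of $B$,
$$F_a+F_b=(B(a)-1)p(b)+(B(b)-1)p(a)\ge\big(B(a)+B(b)-2\big)p(a)\ge0.$$

It remains to treat $a,t<2/3$. Let $N_b$ be the probability that pivot $u$ takes neither $u'$ nor $v$. Let $N_a$ be the probability that pivot $u'$ takes neither $u$ nor $v$. Pivot $u$ cuts $u'v$ with probability $f(a)+f(t)-2N_b$, and symmetrically for $u'$. Hence

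$$\Sigma:=F_a+F_b=B(a)+B(b)-f(a)-f(b)-2f(t)+(2-B(a))N_a+(2-B(b))N_b.\tag{3}$$

*(i) $a\ge1/2$.* Here $B(a)+(2-B(a))N_a\ge2$, and $B(b)\ge f(b)$. So $\Sigma\ge2-f(a)-2f(t)\ge0$.

*(ii) $a<1/2$ and $t\le a$.* The last two terms of (3) are nonnegative. Also $B(a)\ge3f(a)\ge f(a)+2f(t)$ and $B(b)\ge f(b)$. So $\Sigma\ge0$.

In the remaining subcases, $a<1/2$ and $a<t\le a+b$. The set sampled by $u$ misses $u'$ with probability $t$. It contains $v$ and misses $u'$ with probability at most $b$. So it misses both with probability at least $t-b$. If in addition $\theta<a$, neither vertex joins. The same argument applies to pivot $u'$, giving

$$N_b\ge\min\{1,3a\}(t-b),\qquad N_a\ge3b(t-a).\tag{4}$$

*(iii) $1/3\le a<1/2$ and $t>a$.* By (3), (4) and $2-B(b)\ge1$,
$$\Sigma\ge2a+6b^2-2t+(t-b)\ge a+6b^2-2b\ge\tfrac13-\tfrac16>0.$$

*(iv) $a<1/3$ and $t>a$.* Put $\sigma=a+b<2/3$. By (3) and (4), $\Sigma\ge G(t)$, where
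$$G(t):=B(a)+B(b)-3a^2-3b^2-2f(t)+3b(t-a)(2-B(a))+3a(t-b)(2-B(b)).$$
We show that $G\ge0$ on $[a,\sigma]$.

First let $a\le t\le\min\{1/3,\sigma\}$. The identity $B(x)-9x^2=B(x)(1-3x)/4$ gives
$$G(t)=6(a-b)^2+6t(\sigma-t)+B(a)\Big[\tfrac{1-3a}4-3b(t-a)\Big]+B(b)\Big[\tfrac{1-3b}4-3a(t-b)\Big].$$
Since $3t\le1$,
$$G(t)\ge6(a-b)^2+6t(\sigma-t)+B(a)(1-3a)\big(\tfrac14-b\big)+B(b)(1-3b)\big(\tfrac14-a\big).$$

If $a\le1/4$, every term is nonnegative. Suppose $a>1/4$. On $[0,1/3]$ we have $0\le B(x)(1-3x)\le3x(1-3x)\le1/4$, so each of the last two terms is at least $-1/48$. If $b\le1/6$, then $6(a-b)^2\ge1/24$. If $b>1/6$, then $\sigma-t\ge1/12$ and $t>1/4$, so $6t(\sigma-t)\ge1/8$. In both cases $G(t)\ge0$.

Finally, suppose $\sigma>1/3$. The function $G$ is affine on $[1/3,\sigma]$, and we have just shown that $G(1/3)\ge0$. It suffices to check $t=\sigma$. With $Q=B(a)+B(b)\le2$,
$$G(\sigma)=Q-2\sigma+3a^2(1-B(b))+3b^2(1-B(a)).$$
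Since $a^2\ge b^2$ and $1-B(b)\ge1-B(a)$, the last two terms sum to at least
$$\tfrac32(a^2+b^2)(2-Q)\ge\tfrac34\sigma^2(2-Q)\ge\tfrac1{12}(2-Q).$$
Convexity gives $Q\ge2B(\sigma/2)=12\sigma^2/(2+\sigma)$. Therefore
$$G(\sigma)\ge\frac{11\sigma^2}{2+\sigma}+\frac16-2\sigma=\frac{54\sigma^2-23\sigma+2}{6(2+\sigma)}.$$
The numerator equals $1/3$ at $\sigma=1/3$ and increases from there. This completes the proof. ∎

### A.2 Proof of Corollary 1.5

Before the stream, draw $\lceil2\varepsilon^{-1}\ln n\rceil$ independent clusterings. Each is produced by ClusterStep with probability $6/7$, and by PivotStep otherwise. This uses only the predictor. During the stream, maintain the exact cost of each clustering in a counter. At the end, return the cheapest.

By Lemma 4.1 and Markov's inequality, each clustering has cost at most $\frac{12}7(1+\varepsilon)\beta\cdot\mathrm{OPT}$ with probability at least $\varepsilon/(1+\varepsilon)\ge\varepsilon/2$. So all of them fail with probability at most $1/n$. ∎

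### A.3 The limit of the analysis

Weights $(1,1,0)$ are allowed on a triangle, so the two-edge inequality is necessary for every $\Delta$ in (2) to be nonnegative. We show that the two conditions of Lemma 4.4 cannot certify a ratio $\alpha<12/7$.

Suppose ClusterStep is used with probability $\lambda<1$. With the remaining probability, use any pivot rule whose joining probability $p$ depends only on distance. The budgets left for the pivot rule are
$$B(x)=\frac{\alpha x-2\lambda x/(1+x)}{1-\lambda},\qquad B^-(x)=\frac{(1-x)(\alpha-\lambda/(1+x))}{1-\lambda}.$$
Nonnegativity near $x=0$ requires $\lambda\le\alpha/2$. Then $\alpha/3+\lambda/2<1$, which means $B(1/3)<1$. Since $B^-(1)=0$, the first condition forces $p(1)=0$.

The configuration $(a,b,t)=(1/3,1,2/3)$ arises from masses $2/3$ on $\{u,v\}$ and $\{w\}$, where $w=u'$, and $1/3$ on $\{u,u'\}$ and $\{v\}$. With $uv$ positive and $u'v$ negative, we have $F_b\le0$ and $F_a=(B(1/3)-1)p(2/3)$. This forces $p(2/3)=0$.

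The configuration $(1/3,1/3,2/3)$ arises from mass $1/3$ on each of $\{u,v,u'\}$, $\{u,v\}$, $\{v,u'\}$, $\{u\}$ and $\{u'\}$. With both edges positive, $F_a+F_b=2(B(1/3)-1)p(1/3)$. This forces $p(1/3)=0$.

A positive edge of length $1/3$ at the pivot is now always cut, although its budget is below $1$. This contradicts the first condition. The argument does not rule out analyses that charge across different triangles.

## B Omitted proofs of Section 5

### B.1 Proof of Lemma 5.4

Write
$$k=|S|,\qquad W_v=w(v,S),\qquad W=\sum_{v\in S}W_v>0,\qquad\mu_v=W_v/W,\qquad\gamma=c(S)/W\le\frac1{2\delta}.$$
The quantities $W_v$ and $\mu_v$ are defined for all $v\in V$, and $\mu(S)=1$. Let $c_v=w^-(v,S)$ for $v\in S$, and $c_v=w^+(v,S)$ for $v\notin S$. Then $\sum_vc_v=2c(S)$.

**Consequences of the triangle inequality.** Summing $w_{uu'}\le K(w_{uv}+w_{vu'})$ over $u,u'\in S$ gives $W\le2KkW_v$. Summing $w_{uv}\le K(w_{uu'}+w_{u'v})$ over $u'\in S$ gives $kw_{uv}\le K(W_u+W_v)$. Together, these show that for all $u,v\in V$,

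$$\mu_v\ge\frac1{2Kk},\qquad w_{uv}\le\frac{4K^2W_uW_v}W\le\Lambda\mu_uW_v.\tag{5}$$

**Sampling.** Let $D\subseteq V$ satisfy $\mu(D)\le m$. For $u\in D$, put $n_u=\lceil\mu(D)/(m\mu_u)\rceil$, which is at most $\lceil2Kn\rceil$ by (5). A *sample of $D$* is a random vector $\nu$ with independent coordinates. For $u\in D$, it has $\nu_u=n_u$ with probability $1/n_u$, and $\nu_u=0$ otherwise. It is zero outside $D$.

The expected support size is at most $m$, so $\nu\in\mathcal N$ with probability at least $3/4$. For $u\in D$,
$$\mathbb E\nu_u=1,\qquad\operatorname{Var}\nu_u=n_u-1\le\frac{\mu(D)}{m\mu_u}.$$
Fix $v$ and coefficients with $|a_u|\le w_{uv}$. Applying (5) twice gives

$$\operatorname{Var}\Big(\sum_{u\in D}a_u\nu_u\Big)\le\frac{\Lambda\mu(D)W_v}m\sum_{u\in D}|a_u|\le\frac{(\Lambda\mu(D)W_v)^2}m.\tag{6}$$

**Step 1: a lower bound valid at all vertices.** Let $\nu$ be a sample of $S$. Define
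$$X^\pm_v=\sum_u\nu_uw^\pm_{uv},\qquad X_v=X_v^++X_v^-,$$
$$\hat k=\sum_u\nu_u,\qquad Y=\sum_u\nu_uW_u,\qquad Z=\sum_u\nu_uX_u.$$
Let $\mathcal E$ be the event that $\hat k\ge k/2$, $Y\ge W/2$ and $|Y-Z|\le W/4$.

The means of $\hat k$ and $Y$ are $k$ and $W$. Their variances are at most $2Kk^2/m$ and $W^2/m$, respectively. Since $w_{uu}=0$, the variables $X_u$ and $\nu_u$ are independent. The first bound in (6) therefore gives
$$\mathbb E|Y-Z|\le\sum_{u\in S}\mathbb E|X_u-W_u|\le W\sqrt{\Lambda/m}.$$
By Chebyshev's and Markov's inequalities,
$$\Pr[\neg\mathcal E]\le\frac{8K}m+\frac4m+4\sqrt{\frac\Lambda m}\le\frac1{10}.$$

Assume $\mathcal E$, so that $Y\le2Z$ and $k\le2\hat k$. Fix any $v\in V$. Routing each pair through $v$ gives
$$Z=\sum_{u,u'}\nu_u\nu_{u'}w_{uu'}\le2K\hat kX_v.$$
Routing $uv$ through the sampled vertices gives $\hat kw_{uv}\le K(X_u+X_v)$. Sum this over $u\in S$, and note that $\sum_{u\in S}X_u=Y$. We obtain
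$$\hat kW_v\le K(Y+kX_v)\le(4K^2+2K)\hat kX_v.$$
Thus, on $\mathcal E$,

$$X_v\ge W_v/\Lambda\qquad\text{for every }v\in V.\tag{7}$$

**Step 2: the candidate set.** Step 2(a) of Algorithm 2 defines $R=\{v:X^+_v\ge X_v/4\}$.

Let $v\notin S$. If $\mathcal E$ holds and $v\in R$, then $X^+_v\ge W_v/(4\Lambda)$ by (7). Since $\mathbb EX_v^+=c_v$, Markov's inequality gives

$$\Pr[\mathcal E,\ v\in R]\le\frac{4\Lambda c_v}{W_v}.\tag{8}$$

For $v\in S$, we claim that

$$\Pr[\mathcal E,\ v\notin R]\le\frac{16\Lambda^3c_v}{mW_v}.\tag{9}$$

Suppose first that $c_v\le W_v/(4\Lambda)$. On the event in (9), we have $X^-_v>\frac34X_v\ge W_v/(2\Lambda)$. The mean of $X^-_v$ is $c_v$, and its variance is at most $\Lambda W_vc_v/m$ by (6). Chebyshev's inequality gives (9).

Suppose instead that $c_v>W_v/(4\Lambda)$. If $v\notin R$, then $3X^+_v-X^-_v<0$. This variable has mean $W_v+2s(v,S)\ge W_v$. Its variance is at most $9\Lambda W_v^2/m$, by (6) applied to one third of it. So the probability is at most
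$$\frac{9\Lambda}m\le\frac{36\Lambda^2c_v}{mW_v}\le\frac{16\Lambda^3c_v}{mW_v},$$
which proves the claim.

Multiply (8) and (9) by $\mu_v$ and sum over $v$. This gives
$$\mathbb E[\mathbf 1_{\mathcal E}\,\mu(R\setminus S)]\le8\Lambda\gamma,\qquad\mathbb E[\mathbf 1_{\mathcal E}\,\mu(S\setminus R)]\le\frac{32\Lambda^3\gamma}m.$$
By Markov's inequality and a union bound, with probability at least $1-\frac1{10}-\frac34>0$ we have $\nu\in\mathcal N$ and

$$\mu(R\setminus S)\le32\Lambda\gamma,\qquad\mu(S\setminus R)\le\frac{128\Lambda^3\gamma}m.\tag{10}$$

Fix such a $\nu$. The second bound in (10) gives the first claim of the lemma:
$$\sum_{v\in S\setminus R}W_v\le\frac{128\Lambda^3}m\,c(S)\le\frac\delta2c(S).$$

**Step 3: the correction.** Let $D=R\setminus S$. By (10),
$$\mu(D)\le16\Lambda/\delta\le m,\qquad\mu(R)\le1+\mu(D)\le17\Lambda/\delta.$$
Let $\nu'$ be a sample of $D$, which is the zero vector if $D=\emptyset$. Since $A=S\cap R=R\setminus D$,
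$$h_v-h^*_v=\sum_{u\in D,\ u>v}s_{uv}(1-\nu'_u).$$
This has mean zero. By (6) and (10),
$$\mathbb E\sum_{v\in R}|h_v-h^*_v|\le\frac{\Lambda\,\mu(D)\,W\mu(R)}{\sqrt m}\le\frac{544\Lambda^3c(S)}{\delta\sqrt m}\le\frac\delta4c(S).$$
With probability at least $1-\frac14-\frac12>0$, we have $\nu'\in\mathcal N$ and the sum is at most $\frac\delta2c(S)$. This proves the second claim. ∎

### B.2 Proof of Lemma 5.1

We use the standard argument for approximate separation [KK82], as in [GS26]. The ellipsoid method finds a point of a rational polyhedron, or certifies that it is empty, given a separation oracle. Its time and number of oracle calls are polynomial in the dimension and in the bit length of a single defining inequality [GLS88, Chapter 6].

Scale the weights to integers. We have $\mathrm{OPT}=0$ exactly when the connected components of the positive edges of nonzero weight form a partition of cost zero. In that case, return this partition as the predictor. Otherwise $\mathrm{OPT}\ge1$.

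For a threshold $\tau$, run the ellipsoid method on the system
$$q(V)\ge\tau,\qquad q(S)\le c(S)\quad\text{for all }S.$$
Check the first constraint directly, and use Algorithm 2 for the others. Stop if Algorithm 2 accepts. There are two outcomes.

- *Some $q$ is accepted.* By Lemma 5.2, $q/(1+\delta)$ is dual feasible. Weak duality gives $\tau\le(1+\delta)\mathrm{OPT}$.
- *No point is accepted.* The run is then also a valid run for the polyhedron defined by $q(V)\ge\tau$ and the returned constraints, so that polyhedron is empty. Restrict the cluster LP to the returned sets and all singletons. This LP is feasible and has polynomial size, and by duality its optimum is less than $\tau$. Solving it gives a cluster predictor of value less than $\tau$.

Perform binary search over multiples of $\delta$. Maintain a lower threshold $\tau_0\le(1+\delta)\mathrm{OPT}$, and an upper threshold $\tau_1$ for which a predictor of value less than $\tau_1$ is known. Initially $\tau_0=0$, and the all-singletons predictor supplies $\tau_1$. When $\tau_1=\tau_0+\delta$, the known predictor has value less than
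$$(1+\delta)\mathrm{OPT}+\delta\le(1+2\delta)\mathrm{OPT}.$$

Each call to Algorithm 2 tries $|\mathcal N|^2=n^{O_K(1/\delta^4)}$ pairs and spends polynomial time on each. This gives the stated running time. ∎
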